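% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\input amstex
\documentstyle{amsppt}
\def\R{\Bbb R}
\def\F{\Cal F}
\def\Hs{\Cal H}
\def\a{\frak a}
\def\one{{\text{\bf 1}}}
\def\lan{\langle}
\def\ran{\rangle}
\def\proof{\demo{Proof}}
\def\endproof{\qed\enddemo}

\topmatter
\title Compact symmetric spaces of rank one and immersions with plane geodesics
\endtitle
\abstract We determine all closed Riemannian manifolds that have an immersion into Euclidean space, not assumed isometric, under which every geodesic becomes a plane curve. They are the spaces $CPW$ of Kor\'anyi and Ricci and, in each dimension, a two-parameter family of spheres of revolution. The latter come from cubic surfaces and occur only as hypersurfaces.
\endabstract
\endtopmatter

\document

\head Introduction\endhead

This paper concerns Riemannian manifolds $M$, of dimension $n\ge2$, whose geodesics can all be drawn as plane curves. We say that a smooth immersion $\Phi:M\to\R^N$ has {\it plane geodesics} if it maps each geodesic into an affine plane. It need not be isometric, so only the unparametrized geodesics matter.

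Kor\'anyi and Ricci \cite{KR} attach a compact space $CPW$ to each $J^2C$-module. Their main theorem says that these are all the compact symmetric spaces of rank one. Every such space has an immersion whose geodesics are ellipses. We show that the hypothesis of symmetry in their theorem can be replaced by this property, and we find exactly what happens when the geodesics are merely plane.

The result is Theorem 9.1. {\it A closed connected Riemannian manifold has an immersion with plane geodesics if and only if it is homothetic to a $CPW$ or to one of the spheres $\Sigma_F$ of Section~$2$. It is homothetic to a $CPW$ whenever the geodesics are conics, and whenever $\Phi(M)$ is not contained in an affine subspace of dimension $n+1$.} The $\Sigma_F$ exist for every $n$ and are not symmetric, so the exception for hypersurfaces cannot be removed.

For isometric immersions, the problem was solved by Little \cite{L} and Sakamoto \cite{S}, after work of Hong \cite{H}. There one finds only pieces of affine subspaces and of the standard embeddings of the rank-one spaces. Without isometry, the model result is Beltrami's theorem on metrics whose geodesics are lines. Charts in which the geodesics are circles were studied by Khovanskii \cite{Kh} for $n=2$, by Izadi \cite{I} for $n=3$, and by Timorin \cite{T1} for K\"ahler metrics with $n=4$. Maps from a flat plane that take lines to plane curves are studied in \cite{T3}. Here neither the metric nor the shape of the curves is prescribed.

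For $n=2$ the $\Sigma_F$ have a linear and a cubic first integral. They therefore belong to the class found by Matveev and Shevchishin \cite{MS} and studied in \cite{VDS, V, DMPS}, and we do not claim these metrics as new. The use of the complex null cone in Lemma 3.3, and of a quadratic map in Proposition 5.1, follows \cite{T2}. Formulas in \cite{F} suggested that cubic surfaces should appear, although the proofs do not use them. Once a manifold is known to be locally symmetric of rank one, we identify it by \cite{KR}.

Sections 1 and 2 give the examples. In Section 3 the symplectic form on Jacobi fields is used to force plane geodesics to be conics. Section 4 shows that conics imply local symmetry, and Section 5 makes this global. Sections 6--8 treat hypersurfaces, and Section 9 completes the proof.

\head Table of contents\endhead

\roster
\item"1." The geodesics of $CPW$
\item"2." The spheres $\Sigma_F$
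\item"3." Plane geodesics and conics
\item"4." Local symmetry
\item"5." Closed manifolds with conic geodesics
\item"6." Hypersurfaces
\item"7." The cubic surface
\item"8." Continuation along geodesics
\item"9." Every closed manifold with plane geodesics is a $CPW$ or a $\Sigma_F$
\endroster

\head 1. The geodesics of $CPW$\endhead

Let $(C,V)$ be a $J^2C$-module and $W=C\oplus V$, with points $w=(\zeta,v)$. We use the following facts from \cite{KR, Sections 4--8 and Appendix}.
\roster
\item"(i)" $W$ is open and dense in $CPW$, and $d(0,w)=\arctan|w|$. The isometry group is transitive on unit tangent vectors.
\item"(ii)" There are isometries $b_t$ with $b_t(-(\tan t)\one,0)=0$ and
$$
1+|b_t(w)|^2=\frac{1+|w|^2}{|(\cos t)\one-(\sin t)\zeta|^2}\ .
$$
\item"(iii)" If $V=0$, then $CPW$ is a round sphere. Otherwise there are two geodesics that meet only at $0$.
\item"(iv)" Every compact symmetric space of rank one is homothetic to a $CPW$, and every non-compact one to a ball $B_W$.
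\endroster

\proclaim{Proposition 1.1} $CPW$ has an immersion into Euclidean space that maps every geodesic onto an ellipse.
\endproclaim

\proof Let $f_q=\cos^2d(q,\cdot)$. Then $f_0=(1+|w|^2)^{-1}$ and $f_0\circ b_{\pi/2}=|\zeta|^2(1+|w|^2)^{-1}$. By (i), all the $f_q$ are smooth. By (ii),
$$
f_w\big(-(\tan t)\one,0\big)=\frac{|(\cos t)\one-(\sin t)\zeta|^2}{1+|w|^2}\ .
$$
By homogeneity and continuity, the restriction of any $f_q$ to any unit speed geodesic is a combination of $1,\cos2t,\sin2t$. For a unit vector $u$ and $q=\exp(\pi u/4)$ we have $df_q(u)\ne0$. So finitely many $f_q$ are the components of an immersion, and it has the required property.
\endproof

\head 2. The spheres $\Sigma_F$\endhead

Let $F(z)=(z-e_1)(z-e_2)(z-e_3)$ with $e_1<e_2<e_3$, and set
$$
\Delta={F'}^2-2FF''\ ,\qquad D=\Delta+4zF=\big((z-e_3)^2-F'(e_3)\big)^2+4e_3F\ .
$$
Since $\Delta'=-12F$ and $\Delta(e_2)>0$, we have $\Delta>0$ on $[e_1,e_2]$. The square in the last expression vanishes at a point of $(e_1,e_2)$, and not at $e_1,e_2$. Hence $D>0$ on $[e_1,e_2]$ if and only if $e_3>0$.

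The hypersurface
$$
\Sigma=\big\{(y,z)\in\R^n\times[e_1,e_2]:|y|^2=F(z)\big\}
$$
is a sphere with definite second fundamental form, because $(\sqrt F)''=-\Delta/4F^{3/2}$ and the roots are simple. Sending each point to its tangent hyperplane gives an embedding $\Phi_F$ of $\Sigma$ into the affine space of hyperplanes that miss a fixed interior point.

Write $y=\sqrt F\,\omega$ with $\omega\in S^{n-1}$. On the part of $\Sigma$ where $D>0$ define
$$
g_F=\frac{\Delta^2}{FD^2}\,dz^2+\frac{4F}D\,d\omega^2
=\frac4D\,|dy|^2+\frac{\Delta^2-{F'}^2D}{FD^2}\,dz^2\ .\tag2.1
$$
As $F$ divides $\Delta^2-{F'}^2D$, this is a smooth Riemannian metric also at the poles. For $e_3>0$ we put $\Sigma_F=(\Sigma,g_F)$. Up to homothety one can take $e_3=1$, which leaves two parameters.

\proclaim{Proposition 2.1} $\Phi_F$ has plane geodesics for $g_F$, and $\Sigma_F$ is not locally symmetric.
\endproclaim

\proof Every geodesic lies in a totally geodesic surface obtained by restricting $y$ to a plane, and $\Phi_F$ maps this surface into a 3-space. So we may take $n=2$ and write $g_F=E\,dz^2+G\,d\theta^2$.

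Let $|y_1|^2=F(z_1)>0$ and $\delta=z_1-z$. The points of $\Sigma$ whose tangent plane contains $(y_1,z_1)$ form a curve that $\Phi_F$ maps into a plane. If $\theta$ is measured from $y_1$, its equation is
$$
\sqrt{F(z)F(z_1)}\,\cos\theta=F+\tfrac12F'\delta\ .\tag2.2
$$
Taylor's formula gives
$$
F(z)F(z_1)-\big(F+\tfrac12F'\delta\big)^2=\tfrac14\delta^2(4Fz_1-D)\ ,\tag2.3
$$
and (2.2) gives $\frac d{dz}\cos\theta=-\delta\Delta/\big(4F^{3/2}F(z_1)^{1/2}\big)$. Hence, along the curve,
$$
z_1=\frac{\Delta^2dz^2+4F^2D\,d\theta^2}{16F^3d\theta^2}=\frac{g_F}{G^2d\theta^2}\ .\tag2.4
$$
This is Clairaut's relation, so the curve is a geodesic. Conversely, given a direction with $dz,d\theta\ne0$, define $z_1$ by (2.4). By (2.3), $F(z_1)>0$ and $y_1$ can be chosen so that (2.2) passes in this direction. The other directions follow by continuity.

If the curvature were a constant $K$, then $|\nabla\sqrt G|^2=1-KG$, that is,
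$$
\frac{(F'D-FD')^2}{D\Delta^2}=1-\frac{4KF}D\ .
$$
As $z\to\infty$, these rational functions tend to $\frac19$ and to $1$. So the curvature is not constant.
\endproof

\head 3. Plane geodesics and conics\endhead

From now on $M$ is connected and $\Phi:M\to\R^N$ has plane geodesics. Let $X$ be $(1,\Phi)$, or its product with a positive function, and let $\F$ be the span of the components of $X$.

A prime now denotes differentiation along geodesics. Thus $f',f'',f'''$ are forms of degree $1,2,3$ in the velocity $v$. We write $\gamma_v$ for the geodesic with velocity $v$, $Y$ for the gradient of $f$, and $R=R_v=R(\cdot,v)v$ for the Jacobi operator. A quadratic form $h(v)$ has polarization $h(u,v)$ and symmetric operator $H$. Conics are understood to be non-degenerate.

The second fundamental form of $\Phi$ at $p$ is described by the space
$$
\Hs_p=\big\{\nabla^2f(p):f\in\F,\ f(p)=0,\ df(p)=0\big\}\ .
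$$
We call $p$ {\it non-degenerate} if $\Hs_p$ contains a non-degenerate form, and {\it convex} if it contains a definite one. Both conditions are open, and so is $\dim\Hs_p\ge2$.

A vector $v\in T_pM$ is {\it regular} if $h(v)\ne0$ for some $h\in\Hs_p$. Then $X,X',X''$ are a basis of the space $\Pi=\Pi(v)$ spanned by $X(\gamma_v)$, which we call the plane of $\gamma_v$. Let $\F_v$ consist of the $f\in\F$ that vanish on $\gamma_v$; this means $f=f'=f''=0$ at $v$. Every vector normal to $v$ is the gradient at $p$ of some $f\in\F_v$. So near $p$ the geodesic is the full preimage of its plane, and nearby geodesics have different planes.

A normal Jacobi field $J$ along $\gamma_v$ comes from a variation of geodesics. The derivative of their planes is a linear map $\delta_J:\Pi\to\R^{N+1}/\Pi$, which depends linearly on $J$. Along the whole geodesic,
$$
\delta_J(X)=dX(J)\mod\Pi\ .\tag3.1
$$

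\proclaim{Lemma 3.1} Let $v$ be regular and $f_1,f_2\in\F_v$. If the Wronskian $\lan Y_1',Y_2\ran-\lan Y_1,Y_2'\ran$ is non-zero at $p$, then all of $\Phi(\gamma_v)$ lies in a conic.
\endproclaim

\proof Regard $f_i$ as a linear form vanishing on $\Pi$. For $x\in\Pi$, let $\lambda_{i,x}(J)=f_i(\delta_Jx)$. The symplectic form on normal Jacobi fields induces the following bracket on their dual space, independently of the time of evaluation:
$$
\big\{\lan y,J\ran+\lan\tilde y,J'\ran\,,\,\lan z,J\ran+\lan\tilde z,J'\ran\big\}=\lan y,\tilde z\ran-\lan\tilde y,z\ran\ .
$$
Consider the quadratic form $q(x)=\{\lambda_{1,x},\lambda_{2,x}\}$ on $\Pi$. By (3.1), $\lambda_{i,X}=\lan Y_i,J\ran$, so $q(X)=0$ at all times. Also $\lambda_{i,X'}=\lan Y_i',J\ran+\lan Y_i,J'\ran$, so $q(X')$ is the Wronskian, and $q\ne0$. Since $q$ vanishes on a curved arc, it is non-degenerate.
\endproof

\proclaim{Corollary 3.2} If $\dim\Hs_p\ge2$, then $\Phi(\gamma_v)$ lies in a conic for a dense set of $v\in T_pM$.
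\endproclaim

\proof Let $h,k\in\Hs_p$ be independent. For a dense set of $v$, $h(v)\ne0$ and $v$ is not a critical point of $k/h$. Then $k-\frac{k(v)}{h(v)}h$ is the Hessian of some $f_1\in\F_v$ with $Y_1=0$ and $Y_1'\ne0$ at $p$. Take $f_2\in\F_v$ with $Y_2=Y_1'$ at $p$.
\endproof

On regular vectors we have
$$
X'''=aX''+bX'+cX\ ,\tag3.2
$$
where $a,b,c$ are smooth, and rational in $v$. Put $s=a/3$. Dividing $X$ by $\exp\int s$ along a geodesic turns (3.2) into $X'''+4PX'+(2P'+\Lambda)X=0$, with $4P=3s'-3s^2-b$ and
$$
\Lambda=-\tfrac12s''+3ss'-2s^3-bs+\tfrac12b'-c\ .\tag3.3
$$
It is classical \cite{W, Ch.~III} that the curve is an arc of a conic if and only if $\Lambda=0$. The solutions of the normalized equation are then the quadratic forms in the solutions of $y''+Py=0$.

\proclaim{Lemma 3.3} Let $O$ be an open set of non-degenerate points. If $\Lambda=0$ over $O$, then $a$ is a $1$-form on $O$. Whenever $a$ is a $1$-form, $b$ and $c$ are polynomial in $v$.
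\endproclaim

\proof Choose locally a smooth field of covectors $\xi$ annihilating $X$ and $dX$, with $h=\xi(X'')$ non-degenerate. Let $A=\xi(X''')$, so that $a=A/h$ and
$$
hX'''-AX''=hb\,X'+hc\,X\ .\tag3.4
$$
Taking components along $X$ and $dX$, we see that $hc$ and $hb\,v$ are polynomial. As $n\ge2$, so is $hb$. The same argument applied to (3.2) proves the last statement.

By (3.3), $h^3\Lambda$ is a polynomial, and
$$
h^3\Lambda\equiv-\tfrac1{27}A(3h'+A)(3h'+2A)\mod h\ .
$$
Suppose that $h=0$ and $A\ne0$ at some complex $v$. By (3.4), $X''$ is then a combination of $X$ and $X'$. Since $\xi'(X)=0$ and $\xi'(X')=-h=0$, we get $h'=\xi'(X'')+A=A$. This gives $h^3\Lambda=-\frac{20}{27}A^3\ne0$, a contradiction. So $A$ vanishes on the complex cone $h=0$. As $h$ has no repeated factor, it divides $A$.
\endproof

Assume that $a$ is a 1-form. Let $\partial$ be the gradient in $v$, and $\nabla$ the gradient in the base point with $v$ kept parallel. Let $f\in\F$, and let $J$ be any Jacobi field. Differentiate (3.2) through the corresponding variation. Then $f$ varies by $\lan Y,J\ran$, $a$ varies by $\lan\nabla a,J\ran+\lan\partial a,J'\ran$, and similarly for $b,c$. Using $J''=-RJ$ and comparing the coefficients of $J'$ and of $J$, we obtain
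$$
\align
3Y''&=RY+2aY'+bY+f''\partial a+f'\partial b+f\partial c\ ,\tag3.5\\
Y'''&=3RY'+R'Y+a(Y''-RY)+bY'+cY+f''\nabla a+f'\nabla b+f\nabla c\ .\tag3.6
\endalign
$$

\proclaim{Lemma 3.4} If $a$ is a $1$-form on an open set of non-degenerate points, then $X$ can be rescaled locally so that $a=0$. Write then $b=\lan Bv,v\ran$. For non-degenerate $h\in\Hs_p$, every eigenvector of $H$ is an eigenvector of $B$, and
$$
4R_vHv+b(v)Hv=h(v)Bv\ .\tag3.7
$$
\endproclaim

\proof Multiplying $X$ by $e^\varphi$ adds $3\,d\varphi$ to $a$. So we can arrange that, at a given point $p$, $a$ vanishes and its covariant derivative is a skew operator $\Omega$. Then $(\partial a)'=\Omega v=-\nabla a$ at $p$.

Take $f\in\F$ with $f(p)=0$, $df(p)=0$ and Hessian $h$. Comparing the derivative of (3.5) with (3.6) at $p$ gives
$$
4R_vHv+b(v)Hv=h(v)(B+2\Omega)v\ .
$$
If $v$ is an eigenvector of $H$, then $R_vHv=0$ and $h(v)\ne0$, so $v$ is an eigenvector of $B+2\Omega$. Thus $B+2\Omega$ is diagonal in an orthonormal basis, and $\Omega=0$. This proves $da=0$ and the other statements.
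\endproof

\head 4. Local symmetry\endhead

Suppose that $\Lambda=0$ near a non-degenerate point. By Lemmas 3.3 and 3.4 we may assume that $a=0$, $b=-4P$ and $c=-2P'$, where $P$ is a quadratic form. Put $\pi=\frac12\partial P$ and $\beta=\nabla P$, so that $\partial(P')=\beta+2\pi'$. Eliminating $Y'''$ from (3.5) and (3.6) gives, for all $f\in\F$,
$$
(R'-P')Y+4(R-P)Y'+4f''\pi+f'(6\pi'-5\beta)+fZ=0\ ,\tag4.1
$$
where the vector $Z$ is polynomial in $v$ and independent of $f$.

Take $f$ with $f(p)=0$, $df(p)=0$ and non-degenerate Hessian $h$. At $p$ the tensor $\nabla^3f$ is symmetric by the Ricci identity, and $f'''=0$. Hence $\nabla^3f(p)=0$. Write
$$
T(u;x,y,z,w)=\lan(\nabla_uR)(x,y)z,w\ran\ ,\qquad\rho(u;v,w)=(\nabla_uP)(v,w)\ .
$$
Differentiating (4.1) at $p$ in the direction $u$, and pairing with $w$, we find
$$
\aligned
&T(v;Hu,v,v,w)+4T(u;Hv,v,v,w)\\
&\quad=\rho(v;v,v)h(u,w)+4\rho(u;v,v)h(v,w)-4h(v)\rho(u;v,w)\\
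&\qquad-h(u,v)\big(6\rho(v;v,w)-5\rho(w;v,v)\big)\ .
\endaligned\tag4.2
$$

\proclaim{Lemma 4.1} If $H$ is invertible, $(4.2)$ implies that $T=0$.
\endproclaim

\proof We first remove $\rho$. For any linear form $\alpha$, the right side of (4.2) vanishes for
$$
\rho(u;v,w)=2\alpha(u)h(v,w)+\alpha(v)h(u,w)+\alpha(w)h(u,v)\ .
$$
Let $e_i$ be an orthonormal eigenbasis of $H$, with eigenvalues $h_i$, and let $\rho_{ijk}=\rho(e_i;e_j,e_k)$. Subtracting such a term, we may assume that all $\rho_{iii}=0$. For $u=v$, (4.2) reads
$$
T(v;Hv,v,v,w)=\rho(v;v,v)h(v,w)-h(v)\big(2\rho(v;v,w)-\rho(w;v,v)\big)\ .\tag4.3
$$
Let $i,k\ne j$, and put $t_{ijk}=T(e_j;e_i,e_j,e_j,e_k)$, which is symmetric in $i,k$. Take $(u,v,w)=(e_i,e_j,e_k)$ in (4.2). In (4.3) take $(v,w)=(e_j,e_i)$, and then $(e_j+\varepsilon e_i,e_k)$ to first order in $\varepsilon$. This gives
$$
\gathered
h_it_{ijk}=-4h_j\rho_{ijk}\ ,\qquad\rho_{ijj}=2\rho_{jji}\ ,\\
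(h_i-h_j)t_{ijk}=-2h_j(\rho_{ijk}+\rho_{jik}-\rho_{kij})\ .
\endgathered
$$
Therefore
$$
2(h_i-h_j)\rho_{ijk}/h_i=\rho_{ijk}+\rho_{jik}-\rho_{kij}\ .\tag4.4
$$
For $k=i$ the right side is $\rho_{jii}=2\rho_{iij}$, so $\rho_{iij}=\rho_{jii}=0$. For distinct $i,j,k$, the symmetry of $t_{ijk}$ shows that $x=\rho_{ijk}/h_i$ is unchanged by permuting the indices. Then (4.4) says that $x(h_i+h_k-3h_j)=0$. The three factors obtained by permutation cannot all vanish, so $x=0$. Thus $\rho=0$.

Now let $k(v,w)=T(v;w,v,v,w)$ and $\tau=T(w;Hv,v,v,w)$. By (4.2), $T(v;Hw,v,v,w)=-4\tau$. Differentiating (4.3) with respect to $v$ in the direction $w$ gives $T(v;Hv,w,v,w)=3\tau$. The second Bianchi identity then gives $T(Hv;w,v,v,w)=-2\tau$. So the derivative of $k$ with respect to $v$ in the direction $Hv$ is $-8\tau$, and so is its derivative with respect to $w$ in the direction $Hw$. Hence
$$
k(e^{tH}v,e^{-tH}w)=k(v,w)\ .\tag4.5
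$$

Since $k$ is invariant under $w\mapsto w+sv$, it is invariant under $w\mapsto w+se^{2tH}v$. The operators $e^{2tH}$ span all functions of $H$. So $k$ is invariant under $w\mapsto w+sv_\mu$, where $v_\mu$ is the component of $v$ in the $\mu$-eigenspace of $H$.

Suppose that $k$ has a non-zero component of degree $m_\mu$ in each $v_\mu$ and $n_\mu$ in each $w_\mu$. It is a highest weight vector for the $\frak{sl}_2$ acting on $(v_\mu,w_\mu)$, so $m_\mu\ge n_\mu$. But $\sum(m_\mu-n_\mu)=3-2=1$. Therefore $\sum\mu(m_\mu-n_\mu)$ is an eigenvalue of $H$, whereas it is zero by (4.5). This proves $k=0$.

Finally, differentiate with respect to $v$ the identity $T(v;x,v,v,w)=0$ in the direction $w$, and $k=0$ in the direction $x$. With the Bianchi identity this gives $T(x;w,v,v,w)=0$, and so $T=0$.
\endproof

\proclaim{Theorem 4.2} Let $p$ be non-degenerate. Assume that $\Lambda=0$ near $p$, as is the case when $\dim\Hs_p\ge2$. Then a neighborhood of $p$ is flat, or homothetic to an open subset of a $CPW$ or of a $B_W$.
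\endproclaim

\proof The remark on $\dim\Hs_p$ follows from Corollary 3.2. By Lemma 4.1, $\nabla R=0$ near $p$.

Let $v$ be regular. Let $e$ be a parallel unit normal field along $\gamma_v$ with $Re=\kappa e$. Choose $f\in\F_v$ with $y=\lan Y,e\ran\ne0$ at $p$. By (3.5) and (4.1),
$$
3y''=(\kappa-4P)y\ ,\qquad P'y=4(\kappa-P)y'\ .
$$
Differentiating the second equation and eliminating $y$, we get
$$
16(\kappa-P)^2(\kappa-4P)=12(\kappa-P)P''+15{P'}^2\ .\tag4.6
$$
Suppose that this holds for two different constants $\kappa$. Solving, we find $P''=12P^2+\cdots$ and $15{P'}^2=80P^3+\cdots$, where the dots are polynomials in $P$ of lower degree with constant coefficients. Where $P'\ne0$, the second equation gives $P''=8P^2+\cdots$, which would make $P$ locally constant. So $P'=0$, and by (4.6) the two eigenvalues are $P$ and $4P$. Neither is zero.

If the rank is greater than one, every $R_v$ has the eigenvalue $0$ on $v^\perp$. Then $R_v=0$ for all regular $v$, and the metric is flat. Otherwise (iv) of Section 1 applies.
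\endproof

\subhead Remark\endsubhead
Non-degeneracy is needed in this local statement. A $C$-module without the $J^2$-condition gives a Damek--Ricci space that is not symmetric \cite{CDKR}. Its geodesics lie in conics or lines in the half-space model \cite{CH}, where $\Hs_p=0$.

\head 5. Closed manifolds with conic geodesics\endhead

In the rest of the paper $M$ is closed, except in the local results of Sections 6 and 7. A point at which $|\Phi|$ is maximal is convex.

For an open set $O$, an {\it $O$-geodesic} is a complete geodesic that meets $O$. At every point of $M$, the velocities of $O$-geodesics form a non-empty open cone. We will use three standard facts.
\roster
\item"(A)" Two metrics that share the unparametrized geodesics in an open cone of directions, at each point of a dense set, share all geodesics. Indeed, the condition is polynomial in $v$.
\item"(B)" A metric is projectively flat if and only if it has constant curvature (Beltrami).
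\item"(C)" Two metrics on a connected manifold that have the same geodesics and are conformal on an open set are homothetic. On that set this is Weyl's theorem. It extends because such metrics correspond to parallel sections of a linear connection \cite{EM}.
\endroster

\proclaim{Proposition 5.1} Let $O$ be a non-empty open set of convex points. If a dense set of $O$-geodesics are mapped into conics, then $M$ is homothetic to a $CPW$.
\endproclaim

\proof We have $\Lambda=0$ over $O$, and we can assume that $a=0$ there. At $p\in O$ define the homogeneous quadratic map
$$
Q(s,v)=s^2X+sX'+\tfrac12X''+P(v)X\ .
$$
Near $p$, $X(\gamma_v)=Q(y_1,y_2v)$, where $y_1,y_2$ are the fundamental solutions of $y''+Py=0$. These conics depend continuously on $(p,v)$, so every $O$-geodesic lies entirely in its conic.

Hence $\Phi(M)$ lies in the Zariski closure of the projectivized image of $Q$. This is an irreducible variety, of dimension $n$. On its smooth part, non-degeneracy is a non-empty Zariski open condition. So the non-degenerate points are dense in $M$. At each of them the rational function $\Lambda$ vanishes on an open cone, hence identically. By Theorem 4.2, $M$ is locally symmetric, and its universal cover $\tilde M$ is Euclidean or homothetic to a $B_W$ or a $CPW$.

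Lift $\Phi$ and $p$ to $\tilde M$. For a unit vector $v$ at $p$, the curve $\Phi(\gamma_v)$ is bounded and its speed is bounded below. So it runs indefinitely around an ellipse. The time of its $k$-th return to $\Phi(p)$ is continuous in $v$, and the fiber $\Phi^{-1}(\Phi(p))$ is discrete. The point of $k$-th return is therefore independent of $v$.

This excludes Euclidean space and $B_W$. It also shows that each point of the fiber lies on every geodesic through $p$. By (iii) of Section 1, the fiber is $\{p\}$, or $\tilde M$ is a sphere and the fiber is $\{\pm p\}$. So $M$ is $\tilde M$ or a real projective space.
\endproof

\head 6. Hypersurfaces\endhead

If $\dim\Hs_p=1$ at a convex point, the planes of all geodesics through $p$ lie in the span of $X,dX,\nabla^2X$ at $p$, which has dimension $n+2$. So we may assume that $N=n+1$. Near a convex point choose a transversal vector field $\nu$ and write
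$$
X''=h(v)\nu+dX(\Gamma(v))\mod X\ ,\tag6.1
$$
with $h$ definite and $\Gamma$ quadratic. We call the point {\it central} if $\Gamma(v)=h(v)\zeta+\ell(v)v$ for some vector $\zeta$ and linear form $\ell$. This does not depend on the choice of $\nu$ or $X$, and it is equivalent to the divisibility of $v\wedge\Gamma(v)$ by $h$.

By (3.4), $h$ divides $A\,v\wedge\Gamma(v)$, and $h$ is irreducible over $\R$. So on the open set of non-central convex points, $a$ is a 1-form. There we always normalize $X$ locally so that $a=0$, by Lemma 3.4.

\proclaim{Proposition 6.1} If a non-empty open set $O$ consists of central convex points, then $M$ is a round sphere.
\endproclaim

\proof Take $O$ connected, and choose $\nu$ so that $\zeta=0$. Then $\Pi(v)$ is spanned by $X,X',\nu$, and it contains $d\nu(v)$. So $d\nu$ is a scalar multiple of $dX$ modulo $X,\nu$. Adding a multiple of $X$ to $\nu$, we get $d\nu=\alpha X+\beta\nu$ with 1-forms $\alpha,\beta$. Differentiation gives $\alpha\wedge dX=0$, so $\alpha=0$. Thus $\nu$ can be taken constant, and it lies in the plane of every $O$-geodesic.

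Take now $X=(1,\Phi)$ on all of $M$, and let $\Psi=X\bmod\nu$, with values in $\R^{n+1}$. For an $O$-geodesic, $J\mapsto\delta_J$ is an injective map into $\text{Hom}(\Pi/\R\nu,\R^{n+2}/\Pi)$. Both spaces have dimension $2n-2$, so it is bijective.

If $\Psi(q)=0$, then (3.1) shows that $dX(T_qM)\subset\Pi$ for all $O$-geodesics through $q$. Their planes would all coincide, which is impossible. So $\Psi(q)\ne0$, and by (3.1), $dX$ maps the normal space of the geodesic isomorphically onto $\R^{n+2}/\Pi$. For $J\ne0$ vanishing at $q$ we have $\delta_JX=\delta_J\nu=0$ and $\delta_JX'=dX(J')\ne0$. Hence $X,X',\nu$ span $\Pi$.

It follows that $\Psi/|\Psi|:M\to S^n$ is a local diffeomorphism, and so a diffeomorphism. It maps $O$-geodesics into great circles. Now apply (A) and (B).
\endproof

By (6.1), the function $f\in\F_v$ with gradient $y\perp v$ has Hessian $\lan\Gamma,y\ran-\frac{\lan\Gamma(v),y\ran}{h(v)}h$. With $\partial_z$ the derivative in $v$ in the direction $z$, and $y$ held fixed, this gives
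$$
\lan Y',z\ran=\tfrac12h(v)\,\partial_z\big(\lan\Gamma(v),y\ran/h(v)\big)\ .\tag6.2
$$
Let $\theta=\lan\Gamma(v),dv\ran$. Then all the Wronskians of Lemma 3.1 vanish at $p$ if and only if $\theta/h$ is closed on the unit sphere of $T_pM$.

\proclaim{Lemma 6.2} Let $n\ge3$. Suppose that all Wronskians vanish at a non-central convex point, and that $H$ is not scalar there. Then there is a unit vector $e$ such that $H$ is scalar on $e^\perp$ and
$$
\Gamma(v)=\beta\lan v,e\ran^2e+h(v)\zeta+\ell(v)v\ ,\qquad\beta\ne0\ .
$$
\endproclaim

\proof Use orthonormal coordinates $x_i$ that diagonalize $H$, and work on the unit sphere. We can treat separately the components of $\theta$ under the sign changes of the $x_i$.

A component odd in $x_1,x_2,x_3$ has the form $\alpha_1x_2x_3dx_1+\alpha_2x_1x_3dx_2+\alpha_3x_1x_2dx_3$. At the coordinate vectors $dh=0$, so $d\theta=0$ there, and the $\alpha_i$ are equal. If they were non-zero, we would have $dh\wedge d(x_1x_2x_3)=0$. Then $h$ would be constant on $x_1=0$ and on $x_2=0$, and $H$ would be scalar.

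A component odd only in $x_1$ has the form $k\,dx_1+x_1dm$, with $k,m$ diagonal quadratic forms. Regard $k,m,h$ and $\tau=x_1^2$ as affine functions on the simplex with coordinates $x_i^2$. Closedness means
$$
h\,(dk-dm)\wedge d\tau=dh\wedge(k\,d\tau+2\tau\,dm)\ .\tag6.3
$$
Suppose that $dh\wedge d\tau\ne0$. Multiplying (6.3) by $d\tau$ and by $dh$ shows that $dm=m_1d\tau+m_2dh$ and $dk=k_1d\tau+k_2dh$. Then (6.3) becomes $(k_2-m_2)h=k+2m_1\tau$. So $m_2=0$, and the component is $k_2h\,dx_1$.

Otherwise $h=h_0+h_1\tau$ with $h_0h_1\ne0$, and (6.3) says that
$$
d\tau\wedge\big(h(dk-dm)+2h_1\tau\,dm\big)=0\ .
$$
So $k$ and $m$ are functions of $\tau$, and the component is a combination of $x_1^2dx_1$ and $h\,dx_1$. This case occurs for at most one coordinate. It must occur, with $\beta\ne0$, because the point is not central.
\endproof

\proclaim{Proposition 6.3} Let $n\ge3$, and suppose that all Wronskians vanish on a non-empty open set of non-central convex points. Then it has a non-empty open subset $O$ with the following properties.
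\roster
\item"(i)" The metric on $O$ is $dr^2+\varphi(r)^2g_0$, with $g_0$ of constant curvature.
\item"(ii)" On each totally geodesic surface lying over a geodesic of $g_0$, $X$ takes values in a $4$-dimensional space $L$, and all points are convex and non-central. All the spaces $L$ contain a fixed $2$-dimensional space $\a$. The vectors $X,X'$ are independent modulo $\a$ unless $v$ is parallel to $\partial_r$.
\item"(iii)" Either $\Lambda=0$ over $O$, or every Killing field of $g_0$ preserves $\F$.
\endroster
\endproclaim

\proof Since $a=0$, we have $\nabla^3f(p)=0$ when $f(p)=0$ and $df(p)=0$, as in Section 4. The derivative of (6.1) therefore gives
$$
(\nabla_uh)(v,v)+h(\Gamma(v),u)\equiv0\mod h(v)\ .\tag6.4
$$
If $H$ were scalar on an open set, this would make its points central. So on a smaller set Lemma 6.2 applies, and we can scale $\nu$ so that $h(v)=|v|^2+\mu v_1^2$, where $v_1=\lan v,e\ran$ and $\mu\ne0$. Then (6.4) becomes
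$$
d\mu(u)v_1^2+2\mu v_1\lan\nabla_ue,v\ran+\beta(1+\mu)u_1v_1^2+\ell(v)h(u,v)=\sigma(u)h(v)
$$
for some 1-form $\sigma$. Taking $v\perp u,e$ gives $\sigma=0$, and then $\ell$ is a multiple of $v_1$. Dividing by $v_1$, we find that $\nabla_ue=\psi\,(u-u_1e)$ for a function $\psi$, and that $d\mu=0$ on $e^\perp$.

By Lemma 3.4, $B$ is scalar on $e^\perp$ and $R_ve\in\text{span}(v,e)$. For orthonormal $u,v\perp e$ this gives $d\psi(u)=\lan R(u,v)e,v\ran=0$. So the metric is locally a warped product, with $e=\partial_r$ and $\mu=\mu(r)$. We take the fiber to be a small convex ball, and call the $r$-curves {\it meridians}.

Along a surface as in (ii), $\Gamma-h\zeta$ is tangent to the surface. So its second osculating space $L$ at a point has dimension 4, and contains the planes of its geodesics through that point. Hence $X$ maps the surface into $L$. Its points are non-central because $\beta\ne0$.

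Any two meridians lie on such a surface, so their 3-dimensional spaces $\Pi$ meet in dimension 2. These spaces span $\R^{n+2}$ and $n+2>4$, so they all contain one 2-dimensional space $\a$. After shrinking $O$, $\a$ lies in no tangent hyperplane and contains no $X(q)$. Projection from $\a$ then induces a local diffeomorphism from the fiber to $\R P^{n-1}$, taking geodesics to lines. With (B), this proves (i) and (ii).

By (6.4) and (6.2), the metric and $h$ determine the first-order equation satisfied by the gradients of the elements of $\F_v$. By (3.5) and (3.6), they determine $b$ and $c$. So a Killing field of $g_0$ maps $\F$ into the space of solutions of $f'''=bf'+cf$. Such a solution is determined by its 2-jet at a point. If one of them is not in $\F$, adjoining it to $X$ gives an immersion with the same equation and $\dim\Hs_p\ge2$ everywhere. Then $\Lambda=0$ by Corollary 3.2.
\endproof

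\head 7. The cubic surface\endhead

Let $n=2$, $N=3$, and let $O$ be a connected open set of non-central convex points, with $a=0$. The components $x_0,\dots,x_3$ of $x=X\wedge X'\wedge X''$ are cubic first integrals. They are homogeneous coordinates of the plane of the geodesic. We write $g=|v|^2$, and $\xi(q)$ for the tangent plane of $\Phi$ at $q$.

By (6.1), $x$ is the sum of $h(v)\,X\wedge X'\wedge\nu$ and a multiple of $\det(v,\Gamma(v))\,\xi(q)$. The determinant does not vanish at the two complex zeros of $h$. So, as $v$ runs over the complex directions at $q$, $x$ parametrizes birationally a nodal cubic curve $E_q$, lying in the plane $X(q)^\perp$, with node $\xi(q)$.

Polynomial first integrals of degree $d$ on a connected surface form a space of dimension at most $\binom{d+2}2$, and each is determined by its restriction to any open set \cite{Wo}. So the graded algebras $\Bbb C[x]$ and $\Bbb C[x,g]$ are domains of at most quadratic growth. They define irreducible projective varieties $S\subset\Bbb CP^3$ and $S'$. Since $S$ contains $\xi(O)$, both are surfaces. The function field of $S'$ is generated over that of $S$ by $g^3/x_0^2$.

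Let $\tilde S$ be a smooth real model of $S$ or of $S'$, with a morphism to $S$, and let $\Cal L$ be the pull-back of the hyperplane class. The curves $E_q$ lift to $\tilde S$. After shrinking $O$, they belong to one irreducible algebraic family, in which those coming from any open subset of $O$ are Zariski dense.

Two geodesics crossing at $q$ give two points of $E_q$, so this family joins two general points of $\tilde S$. Its general member $E$ is therefore very free \cite{Ko, II.3.10}, which gives $-K_{\tilde S}\cdot E\ge3$. The adjunction formula and the Hodge index theorem yield
$$
E^2\ge2p_a(E)+1\ ,\qquad\Cal L^2\,E^2\le(\Cal L\cdot E)^2=9\ .\tag7.1
$$

\proclaim{Lemma 7.1} $S$ is a normal cubic surface and is not ruled. Its dual surface $S^*$ contains $\Phi(O)$, and the planes of the geodesics of $O$ are smooth points of $S$.
\endproclaim

\proof Let $\tilde S$ be a resolution of $S$. For general $q$ the node of $E_q$ is a smooth point of $S$, so $p_a(E)\ge1$. By (7.1), $\deg S\le3$. As $S$ contains irreducible cubic curves in different planes, $\deg S=3$ and $S\cap X(q)^\perp=E_q$.

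So $X(q)^\perp$ is the tangent plane of $S$ at the general point $\xi(q)$, and it contains no line of $S$. Thus $S$ is not ruled. An irreducible cubic surface with a curve of singular points is ruled, so $S$ is normal. Real directions give smooth points of the plane section $E_q$, hence of $S$. The cubic relation among the $x_i$ holds on the original set $O$ by unique continuation, and so do these conclusions.
\endproof

\proclaim{Lemma 7.2} Either an open subset of $O$ has constant curvature, or there are a linear first integral $\ell\ne0$ and a real quadratic form $Q$ such that, after a real linear change of coordinates,
$$
x_2=\ell^3\ ,\qquad x_3=g\ell\ ,\qquad S=\{x_3^3=x_2Q(x)\}\ .\tag7.2
$$
\endproclaim

\proof Let $\tilde S$ be a model of $S'$. If $\tilde S\to S$ has degree at least 2, then $\Cal L^2\ge6$. By (7.1), $E$ is a smooth rational curve with $E^2=1$. So $\tilde S$ is rational, and $|E|$ gives a real birational morphism to the projective plane, under which the general $E_q$ become lines. The lines that correspond to the points of a geodesic are concurrent. So $q\mapsto E_q$ takes geodesics to lines of the dual plane, and it is a local diffeomorphism on an open set. Now (B) applies.

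Otherwise $g^3$ is a rational section of $\Cal O_S(2)$. By biduality, $S^*$ is neither a plane nor the dual of a curve. So a general $E_q$ meets any given curve of $S$ transversally, at general points. On $E_q$ the section $g^3$ has no poles, and it vanishes exactly at the two null directions of $g$. Since $S$ is normal, $g^3=Q(x)$ for a quadratic form $Q$, and the reduced curve $S\cap\{Q=0\}$ has degree 2.

This curve is real, and it is connected because it supports an ample divisor. So it spans a real plane $x_3=0$. The cubic $x_3$ vanishes on the null directions, and hence $x_3=g\ell$. The same reasoning shows that $\ell^3=x_3^3/Q$ is a linear form $x_2$. It is independent of $x_3$ because $g$ is definite.
\endproof

\head 8. Continuation along geodesics\endhead

Since $M$ and $\Phi$ are only smooth, the local structure just found has to be propagated. In this section $M$ is closed and $N=n+1$. The set $O$ is as in Section 7 if $n=2$, and as in Proposition 6.3 if $n\ge3$.

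\proclaim{Lemma 8.1} Let $\gamma$ be an $O$-geodesic, and not a meridian if $n\ge3$. Then $\Phi(\gamma)$, parametrized by arc length, is real analytic and lies in an algebraic curve.
\endproclaim

\proof An initial arc of $\gamma$ lies in a surface to which Lemma 7.1 applies, in a 4-dimensional space $L$. Let $S$ be its cubic surface. The plane $\Pi$ of $\gamma$ is a smooth point of $S$. By Bertini's theorem, the $z\in P(\Pi)$ for which $S\cap z^\perp$ is singular lie in an algebraic curve $Z$.

Call a point $q$ of $\gamma$ ordinary if $X,X',X''$ are independent there and, when $n\ge3$, $X,X'$ are independent modulo $\a$. We claim that then $\Phi(q)\in Z$.

The vectors $v\in T_qM$ with $dX(v)\in L$ form a space of dimension at least 2. For such $v$ near $\gamma'$, the plane of $\gamma_v$ lies in $L$. This is trivial for $n=2$. For $n\ge3$ it holds because the plane meets $\a$ non-trivially and contains $X,X'$. So $\gamma_v$ has an arc in the same surface of $O$, and its plane is a point of $S$. Thus $v\mapsto X\wedge X'\wedge X''$ gives a non-constant rational curve in $S\cap X(q)^\perp$. A smooth plane cubic contains no such curve, and the claim follows.

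Suppose that the lemma holds up to a time $t_1$. Near $t_1$, write $\Phi(\gamma)$ as the graph of a smooth function $\chi$ in its plane. To the left of $t_1$, $\chi$ is algebraic. By smoothness its Puiseux series has no fractional powers, so it extends analytically across $t_1$.

The determinants that define ordinary points are not identically zero on this analytic curve. So they vanish to finite order at $t_1$, and all points in a punctured neighborhood of $t_1$ are ordinary. Hence $\chi$ is algebraic also to the right of $t_1$. It has the same Taylor series on both sides, so it is analytic.
\endproof

\proclaim{Lemma 8.2} Let $A_t$ be a one-parameter group of projective transformations that induces a local flow of homotheties on $O$. Then there is a flow of isometries $\phi_t$ of $M$ with $\Phi\circ\phi_t=A_t\circ\Phi$.
\endproclaim

\proof Shrink $O$ and let $t$ be small. For an $O$-geodesic $\gamma$, let $\tilde\gamma$ be the geodesic that extends the image of an arc of $\gamma$ under the local flow. Outside a nowhere dense set of $\gamma$, Lemma 8.1 applies to both. Then $A_t\Phi(\gamma)$ and $\Phi(\tilde\gamma)$ are analytic curves with a common arc, and they have infinite length in both directions. So they coincide. By continuity, $A_t$ preserves $\Phi(M)$.

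Since $\Phi(M)$ has no interior, the generator of $A_t$ is everywhere tangent to $\Phi$. So it lifts to a vector field on $M$, with flow $\phi_t$. As $\Phi$ is an immersion, $\phi_t(\gamma)=\tilde\gamma$. By (A) and (C), $\phi_t$ is a homothety, and a homothety of a closed manifold is an isometry.
\endproof

\head 9. Every closed manifold with plane geodesics is a $CPW$ or a $\Sigma_F$\endhead

\proclaim{Theorem 9.1} A closed connected Riemannian manifold $M$ of dimension $n\ge2$ has an immersion $\Phi$ into Euclidean space with plane geodesics if and only if it is homothetic to a $CPW$ or to a $\Sigma_F$. In the second case $\Phi(M)$ lies in an affine subspace of dimension $n+1$, and the geodesics are not all conics.
\endproclaim

\proof The immersions exist by Propositions 1.1 and 2.1.

Conversely, let $\Phi$ be given. By Lemma 3.1, Corollary 3.2 and Proposition 5.1, $M$ is homothetic to a $CPW$ in each of the following cases: all geodesics are conics; $\dim\Hs_p\ge2$ at a convex point; some Wronskian is non-zero at a convex point. In the last case we use that, by (6.2), the Wronskians of a hypersurface depend rationally on $v$.

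So we may assume that $N=n+1$ and that all Wronskians vanish at convex points. By Proposition 6.1, we may also assume that there is an open set $O$ of non-central convex points.

{\it The case $n=2$.} By Lemmas 7.1 and 8.1, $\Phi(M)\subset S^*$. The image of an $O$-geodesic is a regular analytic curve of infinite length in an algebraic curve, so it is closed. As $\Phi$ has finite fibers, all $O$-geodesics are closed.

Let $\Phi(q)$ be a general point of $S^*$, and let $v\in T_qM$ be regular and tangent to an $O$-geodesic. The planes containing the tangent line of this geodesic form a line tangent to $S$ at $\xi(q)$, and $\Pi(v)$ is its third intersection with $S$. So, on a dense open set, the unparametrized geodesic equation is the pull-back of an equation with rational coefficients on $S^*$, determined by $S$.

Suppose that the first alternative of Lemma 7.2 holds. Projective flatness means the vanishing of certain differential polynomials in these coefficients. It holds on an open set, hence everywhere. By (B), $M$ has constant curvature. An open set of geodesics is closed, so $M$ is a round sphere or projective plane.

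Suppose now that (7.2) holds, and let $Q_0=Q(x_0,x_1,0,0)$. It is non-zero because $S$ is not ruled. After completing squares, $Q$ is the sum of a form in $x_2,x_3$ and one of
$$
\pm x_0^2\pm x_1^2\ ,\qquad\pm x_0^2+x_1\lambda(x_2,x_3)\ ,
$$
where $\lambda\ne0$ because $S$ is not a cone. There is a non-trivial one-parameter group fixing $x_2,x_3$ and $Q$. In the first case it is the identity component of $SO(Q_0)$. In the second it is $x_0\mapsto x_0+t\lambda$, $x_1\mapsto x_1\mp(2tx_0+t^2\lambda)$.

Shrink $O$ so that $\Phi(O)$ lies in the smooth part of $S^*$. The dual group $A_t$ induces a local flow on $O$ that preserves geodesics and the function $x_3/x_2=g/\ell^2$ of the direction. This flow is conformal, so by (C) it consists of homotheties. By Lemma 8.2, $A_t$ is induced by isometries of $M$. The isometry group is compact, and a projective map is determined by the images of five general points of $\Phi(M)$. So $\{A_t\}$ is relatively compact, and $Q_0$ is definite.

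In the chart $x_2=1$, the real points $\Pi(v)$ have $z=x_3=g/\ell^2$, which is unbounded above. So $Q_0$ is positive, and $S$ has the equation $|y|^2=F(z)$, with $y=(x_0,x_1)$ and $F$ a monic cubic.

An $O$-geodesic with $\ell=0$ lies in a plane through the axis of rotation of $S^*$. By Lemma 8.1, its image runs regularly over a whole real circuit of the curve dual to $x_0^2=F(z)$. The flex at infinity of this cubic corresponds to a cusp of the dual. So the normalization of the cubic must have a second real circuit. Hence $F$ has three distinct real roots, and $\xi(O)$ lies in the surface $\Sigma$ of Section 2.

By Lemma 8.1, $\Phi(M)$ lies in the closed analytic surface $\Phi_F(\Sigma)$. So $\Phi_F^{-1}\circ\Phi$ is a covering of the sphere $\Sigma$, and we use it to identify $M$ with $\Sigma$. The $O$-geodesics are curves (2.2), or limits of them. By (2.4), the metric of $M$ is conformal on $O$ to $\Delta^2dz^2+4F^2D\,d\theta^2$. In particular, $D>0$ on $O$.

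By (A) and (C), the metric is a constant multiple of $g_F$ on the component of $\{D>0\}$ containing $O$. Since $g_F(\partial_\theta,\partial_\theta)=4F/D$ must stay bounded, this component is all of $\Sigma$. So $e_3>0$, and $M$ is homothetic to $\Sigma_F$.

{\it The case $n\ge3$.} Let $O$ be as in Proposition 6.3. If $\Lambda=0$ over $O$, then by Lemma 8.1 a dense set of $O$-geodesics lie entirely in conics, and Proposition 5.1 applies.

Otherwise the Lie algebra of Killing fields of $g_0$ acts linearly on $\R^{n+2}$. By Lemma 8.2 it embeds in the Lie algebra of the isometry group of $M$. So it is compact, and it must be $\frak{so}(n)$. It acts trivially on $\a$, and by the standard representation on the quotient. The group $\text{Spin}(n)$ acts on $M$ and preserves the cone $\R_+\cdot(1,\Phi(M))$. Averaging the first coordinate gives an invariant linear form that is positive on this cone.

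In the corresponding affine chart, $\Phi$ is an equivariant immersion into $\R\times\R^n$, with the group acting by rotations of $\R^n$. Each orbit in $M$ covers its image, so it is a sphere $S^{n-1}$ or a point. Off the fixed points the metric is $dr^2+\varphi(r)^2d\omega^2$.

The preimage of $\R\times\R^2$ is a closed totally geodesic surface, with metric $dr^2+\varphi(r)^2d\theta^2$ and with plane geodesics. It is a torus if there are no fixed points, and a sphere otherwise. By the case $n=2$, it is a round sphere or is homothetic to a two-dimensional $\Sigma_F$. This determines $\varphi$, and so $M$ is a round sphere or is homothetic to the $n$-dimensional $\Sigma_F$.
\endproof

\proclaim{Corollary 9.2} A closed connected Riemannian manifold of dimension at least two is homothetic to a $CPW$ if and only if some immersion into Euclidean space maps all its geodesics onto ellipses.
\endproclaim

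\Refs
\widestnumber\key{DMPS}

\ref\key CDKR\by M. Cowling, A. H. Dooley, A. Kor\'anyi, F. Ricci\paper An approach to symmetric spaces of rank one via groups of Heisenberg type\jour J. Geom. Anal.\vol8\yr1998\pages199--237\endref

\ref\key CH\by B. Csik\'os, M. Horv\'ath\paper Sphere-like isoparametric hypersurfaces in Damek--Ricci spaces\paperinfo arXiv:2401.00838\endref

\ref\key DMPS\by H. R. Dullin, V. S. Matveev, G. P. Palshin, S. Scapucci\paper Rotationally symmetric Zoll metrics with a cubic integral\paperinfo arXiv:2609.31481\endref

\ref\key EM\by M. Eastwood, V. S. Matveev\paper Metric connections in projective differential geometry\jour IMA Vol. Math. Appl.\vol144\yr2008\pages339--350\endref

\ref\key F\by E. V. Ferapontov\paper Integrable systems in projective differential geometry\jour Kyushu J. Math.\vol54\yr2000\pages183--215\endref

\ref\key H\by S. L. Hong\paper Isometric immersions of manifolds with plane geodesics into Euclidean space\jour J. Differential Geom.\vol8\yr1973\pages259--278\endref

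\ref\key I\by F. Izadi\paper On rectification of circles and an extension of Beltrami's theorem\paperinfo arXiv:math/0301220\endref

\ref\key Kh\by A. G. Khovanskii\paper Rectification of circles\jour Sibirsk. Mat. Zh.\vol21\yr1980\pages221--226\endref

\ref\key Ko\by J. Koll\'ar\book Rational curves on algebraic varieties\publ Springer\yr1996\endref

\ref\key KR\by A. Kor\'anyi, F. Ricci\paper A unified approach to compact symmetric spaces of rank one\paperinfo arXiv:0804.1188\endref

\ref\key L\by J. A. Little\paper Manifolds with planar geodesics\jour J. Differential Geom.\vol11\yr1976\pages265--285\endref

\ref\key MS\by V. S. Matveev, V. V. Shevchishin\paper Two-dimensional superintegrable metrics with one linear and one cubic integral\paperinfo arXiv:1010.4699\endref

\ref\key S\by K. Sakamoto\paper Planar geodesic immersions\jour T\^ohoku Math. J.\vol29\yr1977\pages25--56\endref

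\ref\key T1\by V. Timorin\paper K\"ahler metrics whose geodesics are circles\paperinfo arXiv:math/0112053\endref

\ref\key T2\by V. Timorin\paper Circles and quadratic maps between spheres\paperinfo arXiv:math/0212098\endref

\ref\key T3\by V. Timorin\paper Planarizations and maps taking lines to linear webs of conics\jour Math. Res. Lett.\vol19\yr2012\pages899--907\endref

\ref\key V\by G. Valent\paper Zoll and Tannery metrics from a superintegrable geodesic flow\paperinfo arXiv:1404.1793\endref

\ref\key VDS\by G. Valent, C. Duval, V. Shevchishin\paper Explicit metrics for a class of two-dimensional cubically superintegrable systems\paperinfo arXiv:1403.0422\endref

\ref\key W\by E. J. Wilczynski\book Projective differential geometry of curves and ruled surfaces\publ Teubner\yr1906\endref

\ref\key Wo\by T. Wolf\paper Structural equations for Killing tensors of arbitrary rank\jour Comput. Phys. Comm.\vol115\yr1998\pages316--329\endref

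\endRefs

\enddocument
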